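# Exact results for the triplet photoinduced absorption of long phenylene-vinylene chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The high-energy triplet photoinduced absorption (PA) of poly-(para)phenylenevinylene (PPV) has been calculated in the Pariser-Parr-Pople (PPP) model for up to five phenyl rings, and its form in the polymer has been conjectured. We treat the same Hamiltonian for any number of rings, without truncating the configuration space or the Coulomb tail. For the screened parameters, we prove that the triplet oscillator strength above 2.2 eV grows linearly with length. We then determine the polymer limit, assuming only that the lowest triplet stays separated in energy from the even-spin levels. Under this condition, the absorption spectra per ring of the triplet and of the ground state become identical. The bands below the optical gap therefore carry a vanishing share of the triplet absorption, and the rest cancels against the ground-state bleach to leading order in the length.

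## I. Introduction

Triplet excitons limit the efficiency of light emission from PPV, and they are usually detected through their PA. Shukla [1] calculated this spectrum by multi-reference configuration interaction (CI) for oligomers with up to five rings. He found three features (II–IV) beyond the known $1^3B_u\to m^3A_g$ peak (I), with relative intensities that increase with length. He conjectured that in the polymer the four features merge into two bands, resembling the two bands of the singlet PA.

Later correlated calculations addressed the singlet PA [2] and the principal excitation energies of longer oligomers [3]. To our knowledge, the polymer limit of the full triplet spectrum has not been established. Exciton models of molecular aggregates suggest an answer, because their one- to two-exciton absorption nearly cancels the bleach [4]. Such models assume, however, that an excited state is a small disturbance of the ground state. For a correlated Hamiltonian this requires proof. A bounded excitation energy is not sufficient, since two domain walls can change a finite fraction of a chain at bounded cost.

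Here we derive the polymer limit from the ordering of the lowest levels. The main tool is Lieb's spin-reflection positivity [5], which extends to positive-definite interactions [6]. It has been used to bound susceptibilities [7], to compare gaps [8], and, through its application to low-energy states, to exclude superconducting order [9]. Two steps are new. First, a singlet-triplet splitting forces the triplet and the ground state to agree in the bulk on all observables of one spin species. Second, those observables determine all the remaining correlations that enter the optical response.

Section II defines the model and proves the positivity and locality estimates. Section III contains the two theorems, their proofs, and the comparison with Ref. [1]. Section IV summarizes the results and their limitations.

## II. Methodology

We consider planar all-trans PPV-$n$, with $n\ge2$ rings and bond angles of $120^\circ$. A cell consists of a ring and the following vinylene unit. At half filling the PPP Hamiltonian is

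$$H=\sum_b h_b+\frac12\sum_{ij}V_{ij}q_iq_j,\qquad h_b=-t_b\sum_\sigma(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.}),\tag{1}$$

where $b=\langle ij\rangle$, $q_i=n_{i\uparrow}+n_{i\downarrow}-1$, $V_{ii}=U$, and $V_{ij}=U/[\kappa(1+0.6117R_{ij}^2)^{1/2}]$ for $i\neq j$.

Energies are in eV and lengths in Å. As in Ref. [1], the ring, single and double bonds have hoppings $t_b=2.4,\,2.2,\,2.6$ and lengths $d_b=1.40,\,1.54,\,1.33$. The standard parameters are $U=11.13$, $\kappa=1$, and the screened parameters [10] are $U=8$, $\kappa=2$. Throughout, $C$ denotes constants independent of $n$.

As a matrix, $V\ge u>0$ uniformly in $n$. Indeed,

$$(1+aR^2)^{-1/2}=\pi^{-1/2}\int_0^\infty s^{-1/2}e^{-s}e^{-saR^2}ds .$$

Each Gaussian matrix is positive semidefinite, and for large $s$ it exceeds $1/2$ by diagonal dominance. For the screened parameters $V-4$ is still an Ohno matrix, so we may take $u=4$.

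Write $q(g)=\sum_ig_iq_i$, so that the dipole operator is $\boldsymbol\mu=(q(x),q(y))$. A transition $\psi\to m$ of energy $\omega_m$ has oscillator strength $f_m=\omega_m|\langle m|\boldsymbol\mu|\psi\rangle|^2/11.43$. With $k_b=-\langle h_b\rangle_\psi\le2t_b$, the double commutator gives the sum rule

$$\sum_m\omega_m\,{\rm Re}\,\langle\psi|q(g)|m\rangle\langle m|q(g')|\psi\rangle=\frac12\sum_bk_b\,\Delta_bg\,\Delta_bg',\tag{2}$$

where $\Delta_b$ is the difference across bond $b$.

**Matrix representation.** Let $\eta_i=\pm1$ on the two sublattices, and transform $c_{i\downarrow}\to\eta_ic^\dagger_{i\downarrow}$. A state then becomes a matrix $W$ on the Fock space of spinless fermions, with $\langle W,W'\rangle={\rm Tr}\,W^\dagger W'$ [5]. If $K$ and $\nu_i$ are the spinless hopping and number operators, then $q_iW=[\nu_i,W]$ and

$$HW=KW+WK+\frac12\sum_{ij}V_{ij}[\nu_i,[\nu_j,W]].\tag{3}$$

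A neutral sector of fixed $S_z$ is a diagonal block of $W$. We write $|W|=(W^\dagger W)^{1/2}$. The following facts are essentially those of Refs. [5–7].

**Lemma 1.**

(a) $2\langle W,HW\rangle\ge\langle|W|,H|W|\rangle+\langle|W^\dagger|,H|W^\dagger|\rangle$.

(b) The lowest state of each neutral sector is unique, and its matrix is positive definite. It is a singlet for $S_z=0$ and a triplet for $S_z=1$.

(c) In these states, $\sum_{m}|\langle m|q(g)|\psi\rangle|^2/\omega_m\le|g|^2/2u$.

*Proof.* For Hermitian $L,L'$, the singular value decomposition and the Schwarz inequality give

$$2\|LW-WL'\|^2\ge\|[L,|W^\dagger|]\|^2+\|[L',|W|]\|^2 .\tag{4}$$

The Coulomb energy has the form $\frac12\sum_a\|[L_a,W]\|^2$, where the $L_a$ are real combinations of the $\nu_i$. The kinetic terms on the two sides of (a) are equal, so (a) follows.

If a Hermitian $W$ is a lowest state, then $|W|-W\ge0$ lies in the same eigenspace. By Eq. (3) and $V>0$, its kernel is invariant under every $\nu_i$, and hence under $K$. Since the lattice is connected, $W$ is definite. Two definite matrices cannot be orthogonal, which proves uniqueness.

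A Kekulé product of doubly occupied bonding orbitals is a singlet with a positive semidefinite matrix. Replacing one bond by its $S_z=1$ triplet gives a triplet with the same property. These states overlap the lowest states of their sectors, which fixes the spins in (b).

Finally, the right side of Eq. (4) is unchanged when a constant is added to $L$. Hence the lowest energy of $H-q(g)+\frac12g\cdot V^{-1}g$ in a sector is at least that of $H$. Expanding to second order in $g$ gives (c). ∎

Let $W_0$ be the ground state $S_0$, of energy $E_0$. Let $W_1$ be the $S_z=0$ component of the lowest triplet $T_1$, of energy $E_1=E_0+E_T$. By (b), $T_1$ is the unique lowest multiplet of nonzero spin.

A number-conserving spinless operator $X$ has two copies, which act as $X_\uparrow W=XW$ and $X_\downarrow W=W\mathcal R(X)$. Here $\mathcal R$ is the linear map that reverses products and multiplies $c_i$ and $c_i^\dagger$ by $\eta_i$. In the sector $S_z=0$, the map $W\mapsto\mathcal R(W)$ interchanges the two copies, so it equals spin reversal up to a phase. Since $\mathcal R(W_0)=W_0$, it acts as $(-1)^S$. Both $H$ and $\mathcal R$ commute with taking adjoints, so we may choose $W_1$ Hermitian.

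The odd-spin vector $\{\nu_i-\frac12,W_0\}$ has squared norm at least $1/2$. Its unnormalized excitation energy is $\frac12\sum_{b\ni i}k_b\le7$. Therefore $E_T\le14$ for every $n$.

**Locality.** The Ohno potential is not summable, so the usual propagation bounds [11] do not apply directly. Charge conservation repairs this. Below, "local" means bounded, number conserving, and supported on a fixed number of cells. We write $\langle r\rangle=1+|r|$, and $H_\Lambda$ for Eq. (1) restricted to a block $\Lambda$.

**Lemma 2.** Let $O_r$ be uniformly local operators near the cells $r$.

(a) For $O=\sum_rg_rO_r$, we have $\|[O,[H,O]]\|\le C|g|^2$. The same holds for $H_\Lambda$.

(b) $\|[O_r(t),O_{r'}]\|\le Ce^{C|t|}\langle r-r'\rangle^{-3}$.

(c) If $\Lambda$ consists of the cells within distance $\ell$ of $r$, then evolving $O_r$ with $H_\Lambda$ instead of $H$ changes it by at most $Ce^{C|t|}/\ell$.

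*Proof.* Number the sites along the chain and put $P_a=\sum_{i\le a}q_i$. For any number-conserving $O$,

$$[q(g),O]=\sum_a(g_a-g_{a+1})[P_a,O].\tag{5}$$

If $A$ is local on an interval $I$, its commutator with the Coulomb coupling between $I$ and the other sites is therefore

$$\sum_{a,a+1\in I}\mathcal E_a[P_a,A],\qquad \mathcal E_a=\sum_{j\notin I}(V_{aj}-V_{a+1,j})q_j .$$

First differences of $V_{aj}$ are $O(\langle a-j\rangle^{-2})$, and mixed second differences are $O(\langle a-j\rangle^{-3})$. Thus $\|\mathcal E_a\|\le C$, and Eq. (5) gives

$$\|[\mathcal E_a,O]\|\le C\sum_{a'}\langle a-a'\rangle^{-3}\|[P_{a'},O]\|.\tag{6}$$

In particular, $\|[O_{r'},[H,O_r]]\|\le C\langle r-r'\rangle^{-3}$, which proves (a).

For (b), let $I_{r'}$ consist of cells $r'$ and $r'+1$. Let $\alpha_{r'}(t)$ be the supremum of $\|[A,O_r(t)]\|$ over local $A$ of unit norm on $I_{r'}$ and over $A=P_a$ with $a\in I_{r'}$.

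For a local $A$, apply Duhamel's formula in the interaction picture of $H_{I_{r'}}$. Only the two boundary bonds and the terms $\mathcal E_a[P_a,A]$ contribute. For $A=P_a$, the commutator $[H,P_a]$ is a sum of nearby bond currents. The Leibniz rule and Eq. (6) then give, for $t\ge0$,

$$\alpha_{r'}(t)\le\alpha_{r'}(0)+C\int_0^t\sum_{r''}\langle r'-r''\rangle^{-3}\alpha_{r''}(s)\,ds .$$

The convolution of $\langle r\rangle^{-3}$ with itself is at most $C\langle r\rangle^{-3}$. Iteration yields $\alpha_{r'}(t)\le Ce^{C|t|}\langle r-r'\rangle^{-3}$. This proves (b), since the operators on the intervals $I_{r'}$ generate all local operators. The same estimate holds for the dynamics of $H_\Lambda$.

For (c), first delete the hoppings that are not inside $\Lambda$. By (b) and Duhamel's formula, this costs $Ce^{C|t|}\ell^{-2}$. Then delete the Coulomb coupling of $\Lambda$ to the other sites. Applying Eq. (5) inside $\Lambda$, with $a_0$ a site of cell $r$, bounds the cost by

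$$Ce^{C|t|}\sum_{a\in\Lambda}\sum_{j\notin\Lambda}\langle a-j\rangle^{-2}\langle a-a_0\rangle^{-3}\le Ce^{C|t|}/\ell .\qquad∎$$

## III. Results and Discussion

We first show, without any assumption on the spectrum, that high-energy triplet absorption persists in long chains.

**Theorem 1.** For both parameter sets, the total oscillator strength from $T_1$ is at least $1.1n-0.5$. For the screened parameters and $n\ge3$,

$$\sum_{\omega_m>2.2\ {\rm eV}}f_m\ \ge\ 7\times10^{-5}\,\frac{(n-3)^2}{n}.$$

The prefactor is far from sharp. The content of the bound is its linear growth and its threshold, which exceeds the energies of peak I found in Ref. [1] for PPV-4 and PPV-5 (2.14 and 1.93 eV).

*Proof.* As a trial state, put each ring in its Hückel ground state, one vinylene in its triplet state, and the other vinylenes in their exact ground states. All $\langle q_i\rangle$ vanish, so the energies of the units add.

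For the screened parameters a ring contributes

$$-19.2+\tfrac32U-\tfrac43V(1.4)-\tfrac16V(2.8)<-11.07 .$$

A singlet vinylene contributes $\frac12(U'-\sqrt{U'^2+16\cdot2.6^2})<-3.20$, where $U'=U-V(1.33)$. The triplet vinylene contributes zero. The first two energies are lower for the standard parameters. Since the Coulomb term is nonnegative,

$$\sum_bk_b\ge-E_1\ge14.27n-6.4.\tag{7}$$

Reversing the signs of all orbitals on one side of a cut cannot lower the energy. Hence $\sum k_b\ge0$ over every cut, and therefore over each of the four bond types in Table I. Equations (2) and (7), with $d_b\ge1.33$, give the first claim.

For the second claim, take $x$ along the para axes and define a vector $\mathbf g_i$ on each site:

- On the para carbons, $\mathbf g=0$.
- On the ring atoms at $(\pm0.7,\pm1.2124)$ from the ring center, $\mathbf g=(\pm0.46,\pm1.76)$ with matching signs.
- On the two vinylene atoms, in order, $\mathbf g=(0.90,-1.27)$ and $(-0.90,1.27)$.

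Set $p_x=0.4$ and $p_y=1$. For each component $\alpha$, let $X_m=\langle m|\mu^\alpha|T_1\rangle$ and $G_m=\langle m|q(g^\alpha)|T_1\rangle$. If $\omega_m\le2.2$, then

$$2\omega_m|X_mG_m|\le1.21\,p_\alpha\omega_m|X_m|^2+\frac{4|G_m|^2}{p_\alpha\omega_m}.$$

Sum this inequality using Eq. (2) and Lemma 1(c), and apply the Schwarz inequality to the states above 2.2 eV. The result is

$$\sum_bk_bw_b-\sum_\alpha\frac{|g^\alpha|^2}{p_\alpha}\le4\Big(M\sum_bt_b|\Delta_b\mathbf g|^2\Big)^{1/2}.\tag{8}$$

Here $M=11.43\sum_{\omega_m>2.2}f_m$ and $w_b=2\Delta_b\mathbf r\cdot\Delta_b\mathbf g-1.21[0.4(\Delta_bx)^2+(\Delta_by)^2]$.

**Table I.** Bond weights in Eq. (8), up to reflections of the axes.

| Bond | $\Delta_b\mathbf r$ | $\Delta_b\mathbf g$ | $w_b$ |
|---|---|---|---|
| Ring, parallel to axis | (1.4, 0) | (0.92, 0) | 1.627 |
| Ring, at para carbon | (−0.7, 1.2124) | (0.46, 1.76) | 1.608 |
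| Single | (1.54, 0) | (0.90, −1.27) | 1.624 |
| Double | (0.665, 1.1518) | (−1.80, 2.54) | 1.638 |

The left side of Eq. (8) is at least $1.6(14.27n-6.4)-14.51n-7.28(n-1)\ge n-3$. Also $\sum_bt_b|\Delta_b\mathbf g|^2\le72n$. Thus $M\ge(n-3)^2/1152n$. ∎

Next we identify this absorption. Let $\Delta$ be the lowest excitation energy among neutral states of even spin, and let $\delta=\Delta-E_T$. We assume:

> **(G)** $E_T$ and $\delta$ are bounded below by a positive constant independent of $n$.

Condition (G) expresses the accepted level ordering of PPV, and we do not prove it. For PPV-5, Ref. [1] finds $E_T=2.21$ (2.62) eV with the screened (standard) parameters, and places $1^1B_u$ a further 1.25 (1.21) eV higher. The calculated $2^1A_g$ lies above $1^1B_u$ [2], and the lowest quintet is expected near $2E_T$. Measured singlet-triplet splittings in conjugated polymers are close to 0.7 eV [12].

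**Theorem 2.** Assume (G), and let the superscripts $T$ and $0$ refer to $T_1$ and $S_0$.

(a) $\sum_b(k_b^T-k_b^0)^2\le C$. Hence the two total oscillator strengths differ by $O(\sqrt n)$.

(b) For every continuous function $F$ vanishing at infinity,

$$\lim_{n\to\infty}\frac1n\Big[\sum_mf^T_mF(\omega^T_m)-\sum_mf^0_mF(\omega^0_m)\Big]=0.\tag{9}$$

A Lorentzian $F$ gives the spectrum at a fixed linewidth, as plotted in Ref. [1]. The proof uses two further lemmas. The first compares the two states at finite $n$.

**Lemma 3.** Suppose $\delta>0$. Let $X$ be Hermitian and number conserving, with $\mathcal R(X)=\pm X$. Put $A=X_\uparrow+X_\downarrow$ and $B=X_\uparrow-X_\downarrow$, and suppose $\langle A\rangle_0=0$. If both $\frac12[A,[H,A]]$ and $\frac12[B,[H,B]]$ have norm at most $Q$, then

$$\|AW_0\|\le\beta,\qquad\|AW_1\|\le\frac{4\Delta}{\delta}\,\beta,\qquad\beta=\sqrt{Q/E_T}.\tag{10}$$

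For the upper sign, $\langle A\rangle_0=0$ is arranged by subtracting a constant. For the lower sign it is automatic.

*Proof.* In an eigenstate $W$ of energy $E$, the double commutator gives $\langle AW,(H-E)AW\rangle\le Q$, and likewise for $B$. The vector $AW_0$ has even spin and is orthogonal to $W_0$, while $BW_0$ has odd spin. Both therefore have norm at most $\beta$, and so does $XW_0=\frac12(A+B)W_0$.

Every even-spin vector $Z$ satisfies

$$\delta\|Z\|^2\le\langle Z,(H-E_1)Z\rangle+\Delta|\langle W_0,Z\rangle|^2.\tag{11}$$

The vector $BW_1$ has even spin, and its overlap with $W_0$ is at most $\beta$. Hence $\|BW_1\|^2\le2\Delta\beta^2/\delta$.

The vector $Z=AW_1=XW_1\pm W_1X$ has odd spin, so Eq. (11) does not apply to it. However, $Z^\dagger=\pm Z$ and $\mathcal R(Z)=-Z$ imply $\mathcal R(|Z|)=|Z|$. Thus **the matrix $|Z|$ has even spin**. It has the same norm as $Z$ and, by Lemma 1(a), no higher energy.

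Write $|Z|=Zv$ with $v$ a contraction, and use $Z=2XW_1-BW_1$. Then

$${\rm Tr}(W_0|Z|)\le2\|W_0X\|+\|BW_1\|\le(2+\sqrt2)\,\beta\sqrt{\Delta/\delta}.$$

Applying Eq. (11) to $|Z|$ gives $\delta\|Z\|^2\le Q+12\Delta^2\beta^2/\delta\le16\Delta^2\beta^2/\delta$. ∎

The second lemma states that reversing the sign of one orbital cannot make an improbable one-spin event probable.

**Lemma 4.** Let $\rho=W_0^2$ and $z=1-2\nu_i$. For every spinless operator $0\le e\le1$ and every $0<\theta<1$,

$${\rm Tr}(\rho\,zez)\le\theta^{-4}\,{\rm Tr}(\rho\,e)+C\sqrt\theta.\tag{12}$$

*Proof.* Since $V\ge u$, we can write $(H-E_0)Y=\{G,Y\}-\sum_aL_aYL_a$, where $G$ and the $L_a$ are Hermitian and $L_1=\frac12\sqrt u\,z$. This map annihilates $W_0>0$, so

$$G=\sum_aG_a,\qquad G_a=\int_0^\infty e^{-sW_0}L_aW_0L_ae^{-sW_0}ds .$$

Each map $Y\mapsto\{G_a,Y\}-L_aYL_a$ also annihilates $W_0$. As in Lemma 1, it has a positive semidefinite lowest eigenvector. That eigenvector overlaps $W_0$, so each of these maps is nonnegative.

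Now take $Y=zW_0z$, whose excitation energy is $2\sum_{b\ni i}k_b\le28$. Keeping only the term $a=1$ gives

$$\int_0^\infty{\rm Tr}(Y^2e^{-sW_0}Ye^{-sW_0})\,ds\le C.\tag{13}$$

Let $Y|j\rangle=y_j|j\rangle$ and $W_0|l\rangle=\lambda_l|l\rangle$, and put $\pi_j=\sum_{l:\lambda_l<\theta y_j}|\langle j|l\rangle|^2$. The left side of Eq. (13) is at least

$$\sum_jy_j^3\int_0^\infty\langle j|e^{-sW_0}|j\rangle^2ds\ge\frac1{2\theta}\sum_jy_j^2\pi_j^2 .$$

Since $\sum_j y_j^2=1$, it follows that $\sum_jy_j^2\pi_j\le C\sqrt\theta$.

We finish with an argument of Nussbaum and Szkoła [13]. Use $e\ge e^2$ and $1-e\ge(1-e)^2$, and minimize over each matrix element $\langle j|e|l\rangle$:

$$\theta^4{\rm Tr}\,Y^2(1-e)+{\rm Tr}\,\rho e\ge\sum_{jl}|\langle j|l\rangle|^2\frac{\theta^4y_j^2\lambda_l^2}{\theta^4y_j^2+\lambda_l^2}\ge\theta^4\,\frac{1-C\sqrt\theta}{1+\theta^2}.$$

The last step keeps only the terms with $\lambda_l\ge\theta y_j$. Rearranging gives Eq. (12). ∎

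*Proof of Theorem 2.* By (G) and $E_T\le14$, the ratio $\Delta/\delta$ is bounded. Lemmas 2(a) and 3, applied to $\sum_bg_bh_b$, give $|\sum_bg_b(k_b^T-k_b^0)|\le C|g|$ for every $g$. Together with Eq. (2), this proves (a). Lemma 3 with $X=\sum_ig_i(\nu_i-\frac12)$ also gives

$$\|q(g)W\|\le C|g|\qquad\text{for }W=W_0,W_1.\tag{14}$$

We prove (b) in five steps.

*Step 1: the one-spin states agree.* Let $\mathcal A$ be the $C^*$-algebra generated by the local spinless operators of the infinite chain. For $W=W_0$ or $W_1$, define

$$\omega(X,Y)=\lim\frac1n\sum_r{\rm Tr}(WX_rWY_r),$$

where $X_r,Y_r$ are translates of local $X,Y$. Every sequence of lengths has a subsequence on which all these limits exist.

Each $\omega$ is a translation-invariant state on the operators $W\mapsto XWY$. Its two marginals are equal, $\varphi(X)=\omega(X,1)=\omega(1,X)$. Split a Hermitian $X$ into its $\mathcal R$-even and $\mathcal R$-odd parts, and apply Lemma 3 to the sums of their translates. Since $Q\le Cn$, the state $\varphi$ is the same for $S_0$ and $T_1$.

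*Step 2: both states nearly minimize block energies.* Let $\Lambda$ contain $\ell$ cells, and let $\epsilon_\ell$ be the minimum of $H_\Lambda$ over all particle numbers. By Lemma 1(a), it is attained by a neutral state with a positive semidefinite matrix. In that state every $\langle q_i\rangle$ vanishes. Products of such states show that $\limsup E_0/n\le\epsilon_\ell/\ell$, and the same holds for $E_1$.

In $W_0$ or $W_1$, Eq. (14) bounds the Coulomb coupling of a block to the rest of the chain by

$$C\sum_{i\in\Lambda}\Big(\sum_{j\notin\Lambda}V_{ij}^2\Big)^{1/2}\le C\sqrt\ell .$$

Divide the chain into blocks and average over the $\ell$ offsets. This gives

$$\omega(H_\Lambda)\le\epsilon_\ell+C\sqrt\ell.\tag{15}$$

*Step 3: comparison with a state built from $\varphi$ alone.* Let $\mathcal M$ be the von Neumann algebra of the GNS representation of $\varphi$, and let $p\in\mathcal M$ be the support projection of $\varphi$. Let $\Omega$ represent $\varphi$ in the natural positive cone, and set $\gamma(X,Y)=\langle\Omega,X\Omega Y\rangle$ [14].

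This is the infinite-chain form of ${\rm Tr}(\rho^{1/2}X\rho^{1/2}Y)$. It is a translation-invariant state with both marginals equal to $\varphi$. We use three standard facts.

1. By the Radon-Nikodym theorem in the commutant [14], $\omega(X,Y)=\gamma(X,\mathcal N(Y))$ for a completely positive map $\mathcal N:\mathcal A\to p\mathcal Mp$, with $\mathcal N(1)=p$ and $\varphi\circ\mathcal N=\varphi$.
2. The form $\gamma(X^\dagger,X)$ depends only on $pXp$ and is positive definite on $p\mathcal Mp$. It does not increase when $X$ is replaced by $\mathcal N(X)$ [15].
3. If $z$ is unitary and $\mathcal N(z)$ is unitary in $p\mathcal Mp$, then $\mathcal N(zY)=\mathcal N(z)\mathcal N(Y)$ and $\mathcal N(Yz)=\mathcal N(Y)\mathcal N(z)$ [16].

Put $D=\gamma-\omega$. For Hermitian $X$, the first two facts give

$$2D(X,X)\ge\gamma(X-\mathcal NX,\,X-\mathcal NX)\ge0.\tag{16}$$

Thus $D(\nu_i,\nu_j)$ is a positive semidefinite matrix. Since $\gamma$ and $\omega$ have the same marginals, Eq. (3) yields

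$$\omega(H_\Lambda)-\gamma(H_\Lambda)=\sum_{i,j\in\Lambda}V_{ij}D(\nu_i,\nu_j)\ge u\sum_{i\in\Lambda}D(\nu_i,\nu_i).$$

The left side is at most $C\sqrt\ell$, because $\gamma(H_\Lambda)\ge\epsilon_\ell$. Translation invariance forces $D(\nu_i,\nu_i)=0$, and Eq. (16) then gives $\mathcal N(\nu_i)=p\nu_ip$.

The same inequality shows that $\gamma$ obeys Eq. (15), and this makes both states stationary. To see this, let $O$ be a local Hermitian operator conserving both spin populations, and let $O_\Lambda$ be the sum of its translates in $\Lambda$. Conjugate $H_\Lambda$ by $e^{\pm isO_\Lambda}$ with $s=\ell^{-1/4}$. The energy cannot fall below $\epsilon_\ell$, so Lemma 2(a) gives $|\langle[H_\Lambda,O_\Lambda]\rangle|\le C\ell^{3/4}$ in either state.

By Eq. (5), $[H_\Lambda,O]$ converges in norm as $\Lambda$ grows. Dividing by $\ell$ shows that the limit $[H,O]$ has zero expectation in both $\omega$ and $\gamma$.

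*Step 4: $\omega=\gamma$.* Let $\mathcal K$ be the space of local $Y$ with $\mathcal N(Y)=pYp$. Equivalently, $D(X,Y)=0$ for all $X$. This space contains $1$ and every $z=1-2\nu_i$.

The bound (12) is linear in the state, so it holds for $\varphi$. By Kaplansky's density theorem it extends to $e\in\mathcal M$. Taking $e=1-p$ and $\theta\to0$ gives $\varphi(z(1-p)z)=0$. Hence $z(1-p)z\le1-p$, and since $z^2=1$, the operator $z$ commutes with $p$.

It follows that $\mathcal N(z)=pz$ is unitary in $p\mathcal Mp$. By the third fact, $\mathcal K$ is closed under left and right multiplication by every $\nu_i$.

Now let $Y\in\mathcal K$, and apply $D([H,O])=0$ to the operator $O:W\mapsto XWY$. The commutator consists of $XW[Y,K]$ and of terms whose right factor is $Y$, possibly multiplied by number operators. The latter terms do not contribute to $D$. Hence $D(X,[Y,K])=0$ for every $X$, so $[K,Y]\in\mathcal K$.

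Let $e_{ss'}$ be the matrix units between occupation configurations of a block with equal particle numbers. All the $e_{ss}$ lie in $\mathcal K$. If $s''$ differs from $s$ by a hop along bond $b$, then

$$e_{s''s''}[K,e_{ss'}]e_{s's'}=\pm t_b\,e_{s''s'} .$$

Such hops connect all configurations with the same particle number, so $\mathcal K$ contains every local operator. Thus $\omega=\gamma$. Since $\gamma$ depends only on $\varphi$, the limit states of $S_0$ and $T_1$ coincide.

*Step 5: the spectra.* Let $\mathbf J=i[H,\boldsymbol\mu]$, which is a sum of bond currents. In either eigenstate,

$$11.43\sum_mf_m\cos\omega_mt=\frac12\sum_bk_bd_b^2-\frac i2\sum_\alpha\int_0^t\langle[J^\alpha(s),J^\alpha]\rangle\,ds.\tag{17}$$

By Lemma 2(b), pairs of currents more than $L$ cells apart contribute $O(nL^{-2})$. By Lemma 2(c), the other pairs can be replaced by local operators with an error $O(nL/\ell)$, apart from end terms independent of $n$.

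At fixed $t$, therefore, Eq. (17) divided by $n$ is approximated arbitrarily well by the spatial average of a fixed local operator. Step 4 proves Eq. (9) for $F(\omega)=\cos\omega t$.

All $f_m$ are nonnegative and their sum is at most $Cn$. Dominated convergence extends the result to cosine transforms of integrable functions. These are uniformly dense among the functions $F$ of the theorem. ∎

We can now compare with the conjecture of Ref. [1]. Fix an energy $E$ that stays a finite distance below the singlet optical gap. Choose $F\ge0$ equal to one on $[0,E]$ and zero above the gap. Theorems 1 and 2 then give

$$\frac{\sum_{\omega_m^T\le E}f_m^T}{\sum_mf_m^T}\longrightarrow0 .$$

Peak I is the strongest feature in PPV-5, but it has vanishing relative weight in the polymer, as does any other feature that stays below the gap. The growth in the relative weight of the high-energy region, seen in Ref. [1] between four and five rings, thus continues without bound.

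The triplet spectrum therefore does not tend to a sub-gap band and a high-energy band of comparable weight. It reproduces the entire linear absorption, which in PPV has measured bands near 2.4, 3.7, 4.7 and 6.0 eV [2]. This suggests reading the doubly excited features III and IV as singlet excitations of a chain that also holds a triplet. The theorem is asymptotic, however, and does not assign individual lines of PPV-5.

A PA experiment measures the triplet absorption minus the ground-state absorption. By Eq. (9), the part proportional to $n$ cancels in this difference. A large computed intensity above the optical gap is thus not by itself a prediction of a large PA signal.

## IV. Conclusions and Future Directions

For the screened PPP model of PPV, we proved that the triplet absorption above 2.2 eV grows linearly with chain length. Under the level ordering (G), we proved for both parameter sets that the triplet and ground-state spectra per ring coincide in the polymer limit. This replaces the conjectured two-band form of the excited-state absorption. The proof of Theorem 2 uses no small parameter.

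Three questions remain open. First, condition (G) is supported by calculation and experiment but is not proved here. Second, Step 4 gives no rate of convergence. The remainder in Eq. (9) contains peak I and may also contain high-energy structure of similar strength, and we have not determined it. Long-chain calculations should therefore target the difference spectrum directly. Third, the lattice was kept rigid. Theorem 2(a) shows that the bond-order changes which drive triplet relaxation are square summable uniformly in $n$, and so provides a starting point for including electron-lattice coupling.
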